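# A half-width threshold for Plamenevskaya's transverse invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when negative twisting on some of the strands of an $n$-braid must kill Plamenevskaya's class $\psi$ in Khovanov homology. Enough negative twisting on more than $\lceil n/2\rceil$ strands always kills it. A fixed number of positive full twists protects it against every braid on at most $\lceil n/2\rceil$ strands. It follows that for each $n\ge4$ there are $n$-braids with arbitrarily large fractional Dehn twist coefficient such that $\psi$ vanishes on every transverse representative of the closure. This answers two questions of Hubbard and Lee. The proof determines, for all $n$, which polynomial generators of the stable Khovanov homology of torus links are nilpotent, confirming a prediction of the Gorsky–Oblomkov–Rasmussen conjecture.

## 1. Introduction

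Plamenevskaya [P1] associated to a braid $\beta\in B_n$ a class $\psi(\beta)\in Kh(\widehat\beta)$, which is an invariant of the transverse closure. Let $\tau(\beta)$ be the fractional Dehn twist coefficient. For $a\le n$, put
$$\delta_a=\sigma_1\cdots\sigma_{a-1},\qquad \Delta_a^2=\delta_a^{\,a}\in B_a\subset B_n .$$

### Previous results

The class $\psi$ is nonzero for quasipositive braids and zero for transverse stabilizations [P1]. It is also zero for braids that are not right-veering [BG]. Its knot Floer counterpart $\hat\theta$ is nonzero whenever $\tau>1$ [P2].

Hubbard and Lee [HL] proved that $\tau>1$ implies $\psi\neq0$ for 3-braids. They also proved that the vanishing of $\psi(\beta\Delta_a^{-2k})$ is independent of $k$ for large $k$. They found the stable answer in several examples, including 4-braids with $\tau=1$ and $\psi=0$. They left two questions open.

1. Does sufficiently large $\tau$ force $\psi\ne0$? In particular, do enough positive full twists in $B_4$ protect $\psi$ against any number of negative twists on three strands?
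2. If $\psi$ vanishes for every braid representative of a smooth link, must every representative have $\tau\le1$?

### New results

**Theorem A.** *Let $2\le a\le n$.*

1. *Suppose $a>\lceil n/2\rceil$. Let $\beta\in B_n$ and $k\ge1$. If $Kh(\widehat\beta;\mathbb Z)$ vanishes in homological degree $2(a-1)k$, then*
$$\psi(\beta\Delta_a^{-2k})=0$$
*over $\mathbb Z$, and hence over every ring. This applies as soon as $2(a-1)k$ exceeds the number of positive letters in a word for $\beta$.*
2. *Suppose $a\le\lceil n/2\rceil$. There is $N_0=N_0(n)$ such that, over every nonzero ring,*
$$\psi(\Delta_n^{2N}\gamma)\ne0\qquad\text{for all }N\ge N_0\text{ and all }\gamma\in B_a .$$
*The same holds for all $\gamma\in B_{a_1}\times\dots\times B_{a_r}\subset B_n$ if every $a_i\le\lceil n/2\rceil$.*

We have $n-1\le\lceil n/2\rceil$ exactly when $n\le3$. So the 3-braid theorem of [HL] is exceptional, and both questions have negative answers in every larger braid group.

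**Theorem B.** *Let $n\ge4$ and $N\ge1$, and suppose $2(n-2)k>(n-1)(nN+1)$.*

1. *The braid $\Delta_n^{2N}\delta_n\Delta_{n-1}^{-2k}$ closes to a knot, has $\tau\ge N$, and has $\psi=0$.*
2. *The braid $\Delta_n^{2N}\delta_{n-1}^{-1}\Delta_{n-1}^{-2k}$ has $\tau=N$, and $\psi$ vanishes on every transverse representative of the smooth link type of its closure.*
3. *For every unbounded quasimorphism $\varphi:B_n\to\mathbb R$, there are braids with $\psi=0$ and $\varphi$ arbitrarily large.*

For example, the closure of the 4-braid $\Delta_4^4(\sigma_1\sigma_2)^{-22}$ is a counterexample to the second question. Both theorems also hold for the reduced class over $\mathbb Z/2$ studied in [HL], because over $\mathbb Z/2$ the reduced subcomplex is a direct summand [Sh].

The threshold comes from the endomorphism ring $E_n$ of the Cooper–Krushkal projector, which is the stable Khovanov homology of $n$-strand torus links [R]. Hogancamp [Ho] constructed classes $u_1,\dots,u_n\in E_n$. Gorsky, Oblomkov and Rasmussen [GOR] conjectured that $E_n$ is the Koszul homology of the equations
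$$(u_1+u_2z+\dots+u_nz^{n-1})^2\equiv0\pmod{z^n}.$$
Weak forms of the conjecture are proved in [Ho, BGHW]. The solutions of these equations are given by $u_1=\dots=u_{\lceil n/2\rceil}=0$. We prove the resulting prediction about nilpotence unconditionally.

Call an element of an abelian group $A$ *primitive* if it lies in $pA+\operatorname{Tors}A$ for no prime $p$.

**Theorem C.** *Let $2\le k\le n$. If $k\le\lceil n/2\rceil$, then $u_k\in E_n$ is nilpotent. If $k>\lceil n/2\rceil$, then every power of $u_k$ is primitive, and in particular nonzero.*

Nilpotence follows from a bound on the support of torus link homology. Non-nilpotence is forced by the poles of the Jones–Wenzl projector at roots of unity.

We do not decide whether $\psi$ is an effective transverse invariant. The constant $N_0$ is not made explicit, and the links in Theorem B(2) have two components.

## 2. Preliminaries

### 2.1 Braid complexes

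We use Bar-Natan's category of crossingless tangles and dotted cobordisms over $\mathbb Z$, in which two dots on a component give zero [BN]. Closed circles are removed by delooping. Stacking is written $\otimes$, and $\mathbf 1$ is the identity diagram. A complex on fewer than $n$ strands is regarded as one on $n$ strands by adding vertical strands on the right.

Every circle-free diagram other than $\mathbf 1$ factors as $\cup_i\otimes d'$, where $\cup_i$ is a single turnback. We call these *turnback diagrams*. The tensor product of a turnback diagram with any diagram is a sum of shifted turnback diagrams. Tensoring with $\cup_i$ is left and right adjoint, up to shift, to tensoring with its reflection $\cap_i$.

Write $X[i,j]$ for $X$ with its homological and quantum degrees raised by $i$ and $j$. Write $\operatorname{Hom}^{i,j}(X,Y)$ for homotopy classes of chain maps of bidegree $(i,j)$. A dot has bidegree $(0,-2)$.

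We normalize braid complexes by
$$C(\sigma_i)=(\mathbf 1\to e_i[1,1]),\qquad C(\sigma_i^{-1})=(e_i[-1,-1]\to\mathbf 1).$$
Then $C(\beta)$ contains $\mathbf 1$ exactly once, in bidegree $(0,0)$. Moreover $\operatorname{Hom}^{i,*}(\mathbf 1,C(\beta))=Kh^i(\widehat\beta)$, up to a quantum shift. For a positive braid $\gamma$, let $r_\gamma:C(\gamma)\to\mathbf 1$ be the projection to the degree zero term.

Let $x\in\operatorname{End}(\mathbf 1)$ be the identity cobordism with a dot on each of its $n$ sheets. Composing $x$ with a further dot, or with any morphism to a turnback diagram, gives zero. Plamenevskaya's class is
$$\psi(\beta)\in\operatorname{Hom}^{0,-2n}(\mathbf 1,C(\beta)),$$
the map given by $x$ into the copy of $\mathbf 1$.

Let $\mu$ be the additive functor to graded abelian groups that sends $\mathbf 1$ to $\mathbb Z$ and kills all dots and all turnback diagrams. Then $\mu(C(\beta))=\mathbb Z$. So a map $f:C(\beta)\to C(\beta')$ of bidegree $(0,0)$ gives an integer $\mu(f)$, and by the previous paragraph
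$$f\circ\psi(\beta)=\mu(f)\,\psi(\beta').\tag{1}$$

A *counit* for $\beta$ is a map $f:C(\beta)\to\mathbf 1$ of bidegree $(0,0)$ with $\mu(f)=1$. By (1), a braid with a counit has $\psi\ne0$ over every nonzero ring. Positive braids have counits. Products and conjugates of braids with counits have counits.

We need two further standard facts.

*Duality.* For bounded $X$, composition followed by taking the coefficient of $x$ is a perfect pairing between the complexes of maps $X\to\mathbf 1$ and $\mathbf 1\to X$. These are free of finite rank. The universal coefficient theorem gives:
$$\text{if }g\in\operatorname{Hom}^{-i,-j}(X,\mathbf 1)\text{ is primitive, then }g\circ y=x\text{ for some }y\in\operatorname{Hom}^{i,j-2n}(\mathbf 1,X).\tag{2}$$

*Twisting a turnback.* Write $F_n^M=C(\Delta_n^{2M})$, and $F=F_n$. Pulling a turnback through a full twist uses two Reidemeister I moves and $2(n-2)$ Reidemeister II moves. As in [R], this gives
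$$F_n^{-M}\otimes\cup_i\simeq\cup_i\otimes F_{n-2}^{-M}\,[-2(n-1)M,\,-2nM].\tag{3}$$

### 2.2 The projector

We use the following results. Our quantum grading is opposite to that of [Ho].

**(P1)** [CK, R] There is a complex $P_n$ in nonpositive homological degrees. Its degree zero term is $\mathbf 1$, and its other terms are sums of turnback diagrams. It is killed by turnbacks on either side. Writing $\iota:\mathbf 1\to P_k$ for the inclusion, the map $\mathrm{id}\otimes\iota:P_n\to P_n\otimes P_k$ is an equivalence for $k\le n$.

**(P2)** [CK, Ho] The quantum shifts in $P_n$ are bounded above, and each occurs finitely often. The Euler characteristic of $P_n$ is the Jones–Wenzl projector $p_n$, expanded in powers of $q^{-1}$.

**(P3)** [Ho, §§1.1–1.2] The ring $E_n=\operatorname{Hom}^{*,*}(P_n,P_n)$ is graded commutative. For $k\ge2$ there are classes $U_k\in E_k$ of bidegree $(2-2k,-2k)$. Their cones $Q_k$ commute under $\otimes$ up to equivalence, and
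$$Y_k:=Q_k\otimes Q_{k-1}\otimes\dots\otimes Q_2$$
is homotopy equivalent to a bounded complex.

Write $P=P_n$. The class $u_k\in E_n$ is $\mathrm{id}_P\otimes U_k$, under the equivalence $P\otimes P_k\simeq P$.

If $\gamma$ is a positive braid, then $\mathrm{id}_P\otimes r_\gamma$ is an equivalence. For $f:C(\gamma)\to X$, define
$$[f]=(\mathrm{id}_P\otimes f)\circ(\mathrm{id}_P\otimes r_\gamma)^{-1}:P\to P\otimes X .$$
This is additive in $f$, and $[r_\gamma]=1$. For maps to $\mathbf 1$ of even homological degree, the interchange law gives
$$[f\otimes f']=[f][f'].\tag{4}$$

**Lemma 1.** *Let $X$ be a bounded complex in homological degrees at most $b$, and let $M\ge0$. The map*
$$\operatorname{Hom}^{i,j}(F^M,X)\to\operatorname{Hom}^{i,j}(P,P\otimes X),\qquad f\mapsto[f],$$
*is surjective for $i\ge b-2(n-1)M$.*

*Proof.* The cone of $\iota$ is equivalent to the part $P^{<0}$ of $P$ in negative degrees.

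By (3), for a turnback diagram $d$ the complex $F^{-M}\otimes d$ is equivalent to one in degrees at most $-2(n-1)M$. Hence
$$\operatorname{Hom}^{i,*}(F^M,P^{<0}\otimes X)=\operatorname{Hom}^{i,*}(\mathbf 1,F^{-M}\otimes P^{<0}\otimes X)=0$$
in the stated range. Only finitely many terms of $P^{<0}$ contribute to a given $i$, so there is no convergence issue. Thus $\operatorname{Hom}^{i,j}(F^M,X)\to\operatorname{Hom}^{i,j}(F^M,P\otimes X)$ is onto.

By adjunction and (P1), $\operatorname{Hom}^{*,*}(d,P\otimes X)=0$ for every turnback diagram $d$. The same holds for a bounded-above complex of such diagrams, because its Hom complex is the limit of a surjective tower of acyclic complexes. Apply this to $P^{<0}\otimes F^M$. It shows that precomposition with $\iota\otimes\mathrm{id}$ is an isomorphism
$$\operatorname{Hom}^{i,j}(P\otimes F^M,P\otimes X)\to\operatorname{Hom}^{i,j}(F^M,P\otimes X).$$
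This isomorphism sends $\mathrm{id}_P\otimes f$ to $\iota\otimes f$. The lemma follows. ∎

## 3. Proof of Theorem C

### 3.1 Nilpotence

To a bidegree $(i,j)$ attach the coordinates $t=-i$ and $\nu=i-j$. Thus $u_k$ has $(t,\nu)=(2k-2,2)$. The next lemma is an induction on the number of strands, in the spirit of Stošić [St].

**Lemma 2.** *For every bounded complex $X$ on $n$ strands there is a constant $B$ with the following property. For all $M\ge0$, the homology of the closure of $F_n^{-M}\otimes X$ is supported where*
$$\nu\le2\lfloor n/2\rfloor M+B\qquad\text{and}\qquad\lceil n/2\rceil\,\nu\le t+B.$$

*Proof.* For $n\le1$ the twist is trivial, and the support is a fixed finite set. Let $n\ge2$, and put $c=\lceil n/2\rceil$ and $h=\lfloor n/2\rfloor$. By long exact sequences, it suffices to treat a single diagram $X$.

Suppose $X=\cup_i\otimes d'$. Apply (3) and move $\cup_i$ around the closure. We obtain a shift of the closure of the $(n-2)$-strand complex $F_{n-2}^{-M}\otimes d'\otimes\cup_i$. By induction, each point of the support has the form
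$$(t,\nu)=(t'+2(n-1)M,\ \nu'+2M),$$
where $\nu'\le2(h-1)M+B'$ and $(c-1)\nu'\le t'+B'$. Hence $\nu\le2hM+B'$. Since $c+h=n$, we also have
$$c\nu-t=\big((c-1)\nu'-t'\big)+\big(\nu'-2(h-1)M\big)\le2B'.$$

Now suppose $X=\mathbf 1$. The cone of $\mathbf 1\to F^{-1}$ is equivalent to a bounded complex $Y$ of turnback diagrams. So $F^{-M}$ is an iterated cone of $\mathbf 1$ and the complexes $F^{-m}\otimes Y$ with $0\le m<M$. The case already proved applies to these with a single constant. ∎

By Lemma 1, each power $u_k^r$ comes from $\operatorname{Hom}(F^M,\mathbf 1)=\operatorname{Hom}(\mathbf 1,F^{-M})$ for some $M$. If $u_k^r\ne0$, Lemma 2 therefore gives
$$2r\lceil n/2\rceil\le2r(k-1)+B,$$
with $B$ independent of $r$. For $k\le\lceil n/2\rceil$ this fails when $r$ is large. So $u_k$ is nilpotent.

### 3.2 Non-nilpotence

Fix $a$ with $\lceil n/2\rceil<a\le n$, so that
$$a<n+1<2a.\tag{5}$$
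Let $\Phi$ be the functor that closes up the last $n-a+1$ strands and then applies $\mu$ on the remaining $a-1$ strands. Put $W=H(\Phi(P))$. This is a bigraded $E_n$-module.

Write $[m]_q=(q^m-q^{-m})/(q-q^{-1})$. Closing one strand of $p_m$ gives $\frac{[m+1]_q}{[m]_q}\,p_{m-1}$, and the identity diagram has coefficient 1 in $p_{a-1}$. So by (P2),
$$\chi(W)=\frac{[n+1]_q}{[a]_q}.\tag{6}$$

**Lemma 3.** *The module $W$ is finitely generated over $R=\mathbb Z[u_2,\dots,u_n]$.*

This is a version of Hogancamp's finite generation theorem.

*Proof.* Set $Y_1=\mathbf 1$ and $W_k=H(\Phi(P\otimes Y_k))$, with $R$ acting through the factor $P$. Then $W_1=W$. Since $P\otimes Y_n\simeq Y_n$, (P3) shows that $W_n$ is finitely generated over $\mathbb Z$.

The complex $P\otimes Y_k$ is the cone of $u_k$ acting on $P\otimes Y_{k-1}$. The resulting long exact sequence is $R$-linear, and it embeds $W_{k-1}/u_kW_{k-1}$ in $W_k$.

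Suppose $W_k$ is finitely generated. Since $R$ is Noetherian, so is $W_{k-1}/u_kW_{k-1}$. The quantum degrees of $W_{k-1}$ are bounded above, and $u_k$ lowers them. So the graded Nakayama lemma shows that $W_{k-1}$ is finitely generated. Descending induction finishes the proof. ∎

Suppose $u_a^r\in pE_n+\operatorname{Tors}E_n$ for some $r\ge1$ and some prime $p$. Then $u_a^r$ annihilates
$$\overline W=(W/\operatorname{Tors}W)\otimes\mathbb F_p .$$
By Lemma 3, $\overline W$ is then finitely generated over $\mathbb F_p[u_j:2\le j\le n,\ j\ne a]$.

In each bidegree, the dimension of $\overline W$ equals the rank of $W$. Apply the Hilbert–Serre theorem to the parts of $\overline W$ in even and in odd homological degree. This gives
$$\chi(W)=\frac{f(q)}{\prod_{2\le j\le n,\ j\ne a}(1-q^{-2j})}$$
for some Laurent polynomial $f$.

Let $\zeta=e^{\pi i/a}$. By (5), no $j$ in the product is divisible by $a$, so this rational function is regular at $\zeta$. But $[a]_\zeta=0$, and $[n+1]_\zeta\ne0$ by (5). So (6) has a pole at $\zeta$. This contradiction completes the proof of Theorem C. ∎

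## 4. Proof of Theorem A

### 4.1 Vanishing

Let $a>\lceil n/2\rceil$. Apply Lemma 1 on $a$ strands, with $M=1$ and $X=\mathbf 1$. It gives a map $F_a\to\mathbf 1$ representing $U_a$. Viewed on $n$ strands, this map represents $u_a$.

Put $\gamma=\Delta_a^{2k}$, and let $G:C(\gamma)\to\mathbf 1$ be the $k$-th tensor power of this map. It has homological degree $-2(a-1)k$, and $[G]=u_a^k$ by (4).

Let $\beta'=\beta\gamma^{-1}$. Choose $M\ge0$ so that $\eta=\Delta_n^{2M}\beta'^{-1}$ is a positive braid. By (1), the map
$$\rho:F^M\simeq C(\eta)\otimes C(\beta')\xrightarrow{\,r_\eta\otimes\mathrm{id}\,}C(\beta')$$
sends $\psi(\Delta_n^{2M})$ to $\pm\psi(\beta')$.

Let $r:F^M\to\mathbf 1$ be the projection. The class $[r\otimes G]=u_a^k$ is primitive by Theorem C. Since $f\mapsto[f]$ is additive, $r\otimes G$ is primitive too. By (2), there is
$$y\in\operatorname{Hom}^{2(a-1)k,\,*}(\mathbf 1,F^M\otimes C(\gamma))\qquad\text{with}\qquad(r\otimes G)\circ y=x.$$

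The class $y'=(\mathrm{id}\otimes G)\circ y$ lies in $\operatorname{Hom}^{0,-2n}(\mathbf 1,F^M)$ and satisfies $r\circ y'=x$. The degree zero term of $F^M$ is just $\mathbf 1$, so $y'=\psi(\Delta_n^{2M})$. Therefore
$$\pm\psi(\beta')=\rho\circ(\mathrm{id}\otimes G)\circ y=(\mathrm{id}\otimes G)\circ(\rho\otimes\mathrm{id})\circ y .$$
But $(\rho\otimes\mathrm{id})\circ y$ lies in
$$\operatorname{Hom}^{2(a-1)k,\,*}(\mathbf 1,C(\beta')\otimes C(\gamma))=Kh^{2(a-1)k}(\widehat\beta;\mathbb Z),$$
which is zero by hypothesis. Hence $\psi(\beta')=0$.

The last sentence of part (1) holds because the Khovanov complex vanishes in homological degrees above the number of positive crossings.

### 4.2 Non-vanishing

Let $a\le\lceil n/2\rceil$. We factor a counit for a large full twist through a bounded complex that absorbs every braid in $B_a$.

By Theorem C, there is $m\ge1$ with $u_2^m=\dots=u_a^m=0$ in $E_n$. For $2\le k\le a$, define $Z_k$ by an exact triangle
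$$Z_k\longrightarrow P_k\xrightarrow{\,U_k^m\,}P_k[(2k-2)m,\,2km]\longrightarrow,$$
and put $Z=Z_a\otimes\dots\otimes Z_2$.

By the octahedral axiom, $Z_k$ is an iterated cone of $m$ shifted copies of $Q_k$. So $Z$ is a finite iterated cone of shifted copies of $Y_a$. By (P3), we may replace $Z$ by a bounded complex. Also $\cap_i\otimes Z\simeq0$ for $i<a$, since this holds for $Z_a$.

The maps $Z_k\to P_k$ give a map
$$Z\to P_a\otimes\dots\otimes P_2\simeq P_a .$$
Since $Z$ is bounded and killed by turnbacks on $a$ strands, adjunction gives $\operatorname{Hom}^{*,*}(Z,P_a^{<0})=0$. Thus this map lifts through $\iota$ to a map $\pi:Z\to\mathbf 1$ of bidegree $(0,0)$.

Now work on $n$ strands. Because $u_k^m=0$, each map $P\otimes Z_k\to P\otimes P_k\simeq P$ has a right inverse. Applying this to one factor at a time shows that
$$\mathrm{id}_P\otimes\pi:P\otimes Z\to P$$
has a right inverse $s$ of bidegree $(0,0)$.

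By Lemma 1, $s=[f]$ for some $N_1$ and some $f:F^{N_1}\to Z$. Then $[\pi f]=\mathrm{id}_P$. Since $\mu(P\otimes X)=\mu(X)$ naturally in $X$, we get $\mu(\pi f)=1$.

For $i<a$, the maps $C(\sigma_i)\to\mathbf 1$ and $\mathbf 1\to C(\sigma_i^{-1})$ become equivalences after tensoring with $Z$, because $e_i\otimes Z\simeq0$. Both induce the identity under $\mu$. So for every $\gamma\in B_a$ there is an equivalence $C(\gamma)\otimes Z\simeq Z$ that induces the identity on the homology of $\mu(Z)$. The composite
$$C(\gamma)\otimes F^{N_1}\xrightarrow{\,\mathrm{id}\otimes f\,}C(\gamma)\otimes Z\simeq Z\xrightarrow{\ \pi\ }\mathbf 1$$
is therefore a counit for $\gamma\Delta_n^{2N_1}$. The integer $N_1$ does not depend on $\gamma$.

Take $N_1$ for $a=\lceil n/2\rceil$, and put $N_0=nN_1$. An element of $B_{a_1}\times\dots\times B_{a_r}$ is a product of at most $n$ conjugates of elements of $B_{\lceil n/2\rceil}$. The full twist is central and has a counit, and counits pass to products and conjugates. This proves part (2). ∎

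## 5. Proof of Theorem B

We use two properties of the fractional Dehn twist coefficient [M]. First, $\tau(\Delta_n^2\beta)=\tau(\beta)+1$. Second, if a word for $\beta$ contains $r$ letters $\sigma_i$ and $s$ letters $\sigma_i^{-1}$, then $-s\le\tau(\beta)\le r$. Taking $i=n-1$ gives the assertions about $\tau$ in parts (1) and (2).

Since $n\ge4$, we have $n-1>\lceil n/2\rceil$. The words $\Delta_n^{2N}\delta_n$ and $\Delta_n^{2N}\delta_{n-1}^{-1}$ have at most $(n-1)(nN+1)$ positive letters. So Theorem A(1) gives $\psi=0$ for both braids. This proves part (1).

### 5.1 Quasimorphisms

Suppose $\varphi$ is bounded above on the braids with $\psi=0$. We may replace $\varphi$ by its homogenization, which is nonzero and is additive on commuting elements. Then
$$\ell(u,v)=\varphi(\Delta_n^{2u}\Delta_{n-1}^{-2v})$$
is linear on $\mathbb Z^2$.

For $u<0$, this braid has a word containing $\sigma_{n-1}^{-1}$ but not $\sigma_{n-1}$. Hence it has $\psi=0$ [P1]. So $\ell$ is bounded above on the half-plane $u<0$, which forces $\ell(u,v)=\lambda u$ with $\lambda\ge0$. By Theorem A(1), $\psi$ also vanishes for each $u>0$ once $v$ is large. Therefore $\varphi(\Delta_n^2)=\lambda=0$.

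Choose $\beta$ with $\varphi(\beta)>0$. For each $r\ge1$, Theorem A(1) with $a=n$ gives a braid $\beta^r\Delta_n^{-2v}$ with $\psi=0$. On this braid $\varphi=r\varphi(\beta)$, which is unbounded in $r$. This contradiction proves part (3).

### 5.2 All transverse representatives

Put $a=n-1$ and $m=a(k-N)+1$. Let
$$\beta=\Delta_n^{2N}\delta_a^{-1}\Delta_a^{-2k}.$$
Write the positive torus link $T(2,2N)$ as $C\cup O$. Then $\widehat\beta=K\cup O$, where $K$ is the $(a,-m)$-cable of $C$. In particular, $K$ is the negative torus knot $T(a,-m)$. Our hypothesis gives $k>2N$, so $m/a>2$.

We know that $\psi(\beta)=0$, and that $\psi$ vanishes on stabilizations. So part (2) follows from the next proposition.

**Proposition 4.** *A transverse representative $T$ of $K\cup O$ that is not a stabilization is transversely isotopic to $\widehat\beta$.*

The proof follows the method of Etnyre and Honda. On the boundary of a neighborhood of $C$, a curve $p\cdot(\text{longitude})+q\cdot(\text{meridian})$ has slope $q/p$. We use standard convex surface theory [Hon, EH], and in particular the following facts.

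* **(a)** [Hon, EH] An annulus with Legendrian boundary of nonpositive twisting can be made convex. A boundary-parallel dividing arc gives a bypass, which destabilizes that boundary component. If the two twisting numbers differ, there is such an arc on the more negative side.
* **(b)** [Hon, EH] An unknotted solid torus in the tight $S^3$ with convex boundary has dividing slope $s\in(-\infty,0)$. There are parallel convex tori with two dividing curves of every rational slope in $(-\infty,s)$ inside it, and of every rational slope in $(s,0)$ outside it. Between two nested such tori, every intermediate rational slope occurs in the same way.
* **(c)** [EH] The knot $T(a,-m)$ has maximal Thurston–Bennequin number $-am$ and maximal self-linking number $-am+m-a$.
* **(d)** [DG, Theorem 3.3] Legendrian torus knots in $J^1(S^1)$ are determined by their oriented knot type and classical invariants. Consequently the same holds for transverse torus knots there.
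* **(e)** [DET, §1.1] Every transverse representative of $T(2,2N)$ is obtained from the closure of $\sigma_1^{2N}$ by stabilizations.

*Proof.* Choose a Legendrian approximation $\Lambda_K\cup\Lambda_O$ of $T$ that maximizes $tb(\Lambda_K)+tb(\Lambda_O)$. Neither component destabilizes in the complement of the other. Indeed, a negative destabilization would contradict maximality, and a positive one would exhibit $T$ as a stabilization.

*Step 1: a thick solid torus around $\Lambda_K$.* Consider solid tori $V$ with convex boundary that contain $\Lambda_K$, miss $\Lambda_O$, and lie in the isotopy class of the cabling neighborhood of $C$. Choose $V$ to minimize the geometric intersection number $2d$ of its dividing set with a curve of slope $N$. Let $s$ be its dividing slope. We claim that $s\ge-1$.

Arrange that $\partial V$ has a Legendrian ruling curve $\ell$ of slope $N$. Join $\ell$ to $\Lambda_O$ by an annulus outside $V$. Its twisting numbers are $-d$ and $tb(\Lambda_O)-N$. Both are negative, so we may make the annulus convex.

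There is no boundary-parallel dividing arc along $\Lambda_O$, since $\Lambda_O$ does not destabilize. There is none along $\ell$, since attaching the bypass to $V$ would decrease $d$. So all dividing arcs run across the annulus. By Giroux flexibility, $\Lambda_O$ is Legendrian isotopic to $\ell$ in the complement of $\Lambda_K$.

Suppose $s=-v/w<-1$, in lowest terms. Then $d\ge Nw+v>N+1$. By (b), there is a convex torus outside $V$ with two dividing curves of slope $-1$. Its ruling curves of slope $N$ have twisting $-(N+1)$. By (a), $\ell$ destabilizes in the complement of $\Lambda_K$. This contradiction proves the claim.

*Step 2: a standard neighborhood around $\Lambda_K$.* The knot $\Lambda_K$ lies on a torus $\Sigma\subset V$ parallel to $\partial V$. By (c), its twisting relative to $\Sigma$ is nonpositive, so we may make $\Sigma$ convex.

Since $-m/a<s$, fact (b) gives a parallel convex torus of slope $-m/a$ in $V$, disjoint from $\Sigma$. If the twisting of $\Lambda_K$ were negative, an annulus to a Legendrian divide on this torus would destabilize $\Lambda_K$. So the twisting is zero, and $\Sigma$ has dividing slope $-m/a$.

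Now $-m/a<-2<s$. So between $\Sigma$ and $\partial V$ there is a convex torus with two dividing curves of slope $-2$. It bounds a standard neighborhood $V'$ of a Legendrian unknot $\Lambda_C$, which we orient like $C$. The solid torus $V'$ contains $\Lambda_K$ and misses $\Lambda_O$.

*Step 3: $T$ is a braided cable.* Let $T_K$, $T_O$ and $T_C$ be the positive transverse push-offs of $\Lambda_K$, $\Lambda_O$ and $\Lambda_C$. Let $K'\subset V'$ be the $(a,-m)$-cable of $T_C$, realized as a closed $a$-braid in a thin tube around $T_C$.

We claim that $K'$ maximizes the self-linking number in its knot type in $V'$. To see this, re-embed $V'$ as a standard neighborhood of the Legendrian unknot with $tb=-2$ whose positive push-off has $sl=-1$. This preserves differences of self-linking numbers of homologous knots. It takes $K'$ to the closure of $\delta_a^{-m}\in B_a$, which has $sl=-am+m-a$. This is maximal by (c).

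By (d), $T_K$ is therefore obtained from $K'$ by stabilizations and transverse isotopy inside $V'$. Since $T$ is not a stabilization, $T$ is transversely isotopic to $K'\cup T_O$.

*Step 4: the companion is standard.* The link $T_C\cup T_O$ represents $T(2,2N)$. If it were stabilized along $T_O$, then $T$ would be stabilized too.

The same holds for $T_C$. Indeed, cable a negative Markov stabilization with $a$ strands, placing the cabling pattern away from the new strands. The resulting word contains its last generator exactly once, with a negative exponent. So it is again a negative Markov stabilization.

By (e), $T_C\cup T_O$ is thus the closure of $\sigma_1^{2N}$. Its braided cable $K'\cup T_O$ is $\widehat\beta$. ∎

This completes the proof of Theorem B.

## References

[BG] J. A. Baldwin and J. E. Grigsby, *Categorified invariants and the braid group*, Proc. Amer. Math. Soc. 143 (2015).

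[BGHW] W. Ballinger, E. Gorsky, M. Hogancamp and J. Wang, *Stable deformed $\mathfrak{gl}(N)$ homology of torus knots*, arXiv:2507.00175.

[BN] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005).

[CK] B. Cooper and V. Krushkal, *Categorification of the Jones–Wenzl projectors*, arXiv:1005.5117.

[DET] J. Dalton, J. B. Etnyre and L. Traynor, *Legendrian torus and cable links*, arXiv:2107.12323.

[DG] F. Ding and H. Geiges, *Legendrian knots and links classified by classical invariants*, arXiv:math/0503033.

[EH] J. B. Etnyre and K. Honda, *Knots and contact geometry I: torus knots and the figure eight knot*, J. Symplectic Geom. 1 (2001).

[GOR] E. Gorsky, A. Oblomkov and J. Rasmussen, *On stable Khovanov homology of torus knots*, Exp. Math. 22 (2013).

[HL] D. Hubbard and C. R. S. Lee, *Stability and triviality of the transverse invariant from Khovanov homology*, arXiv:1807.04864.

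[Ho] M. Hogancamp, *A polynomial action on colored $\mathfrak{sl}_2$ link homology*, arXiv:1405.2574.

[Hon] K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000).

[M] A. V. Malyutin, *Twist number of (closed) braids*, St. Petersburg Math. J. 16 (2005).

[P1] O. Plamenevskaya, *Transverse knots and Khovanov homology*, arXiv:math/0412184.

[P2] O. Plamenevskaya, *Transverse invariants and right-veering*, arXiv:1509.01732.

[R] L. Rozansky, *An infinite torus braid yields a categorified Jones–Wenzl projector*, arXiv:1005.3266.

[Sh] A. Shumakovitch, *Torsion of Khovanov homology*, Fund. Math. 225 (2014).

[St] M. Stošić, *Homological thickness and stability of torus knots*, Algebr. Geom. Topol. 7 (2007).
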